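# Polarised partition relations for all countable order types, beyond the tower number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones proved $\binom{\kappa}{\omega}\to\binom{\kappa\ \ \alpha}{\omega\ \ \omega}$ for regular uncountable $\kappa$ and $\alpha<\min(\mathfrak t,\kappa)$. Klausner and Weinert extended this from $\omega$ to the order type $\eta$ of the rationals. We replace $\mathfrak t$ by the distributivity number $\mathfrak h$ for $\omega$, and by its analogue $\mathfrak h_{\mathbb Q}$ for $\eta$. We also determine exactly when the relation holds for an arbitrary countable order type, an arbitrary infinite cardinal $\kappa$, and $\alpha<\min(\mathfrak t,\kappa)$. Two forcing constructions show that the bound cannot be $\min(\mathfrak b,\mathfrak s)$ for $\omega$, and cannot be $\mathfrak h$ for $\eta$. We answer Questions B, C, D and E of Klausner and Weinert.

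## 1. Introduction

For a cardinal $\kappa$, an ordinal $\alpha$ and an order type $\varphi$, let $\mathsf J(\kappa,\alpha,\varphi)$ denote the relation
$$\binom{\kappa}{\varphi}\longrightarrow\begin{pmatrix}\kappa&\alpha\\ \varphi&\varphi\end{pmatrix}.$$
It says that every colouring $c:\kappa\times\varphi\to2$ is either constantly $0$ on a product of sets of types $\kappa$ and $\varphi$, or constantly $1$ on a product of sets of types $\alpha$ and $\varphi$.

Write $L\le M$ if $L$ embeds in $M$. Orders are *equimorphic* if each embeds in the other. All relations considered here are invariant under equimorphism. An order is *scattered* if $\eta$ does not embed in it; countable non-scattered orders are equimorphic to $\eta$. An order is *indivisible* ("unionwise indecomposable" in [KW]) if, whenever it is partitioned into two sets, it embeds in one of them.

### Previous results

Extending work of Erdős and Rado and of Szemerédi, Jones [J] proved $\mathsf J(\kappa,\alpha,\omega)$ for regular uncountable $\kappa\le\mathfrak c$ and $\alpha<\min(\mathfrak p,\kappa)$. Recall that $\mathfrak p=\mathfrak t$ [MS]. The best subsequent results I know of are those of Klausner and Weinert [KW, 6.7, 6.8, 6.14, 6.17, 6.18]:

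* $\mathsf J(\kappa,\alpha,\varphi)$ holds for $\varphi\in\{\omega,\omega^*,\eta\}$ if $\kappa\le\mathfrak c$, $\operatorname{cf}\kappa>\omega$ and $\alpha<\min(\mathfrak t,\operatorname{cf}\kappa)$.
* $\mathsf J(\kappa,\alpha,\omega^n)$ holds for finite $n$, regular uncountable $\kappa<\mathfrak b$ and $\alpha<\min(\mathfrak t,\kappa)$.
* If $\operatorname{cf}\kappa=\mathfrak b$, then $\mathsf J(\kappa,1,\varphi)$ fails for every countable $\varphi$ not equimorphic to $0,1,\omega,\omega^*$ or $\eta$.

The balanced relation $\mathsf J(\kappa,\kappa,\omega)$ is known for $\kappa$ of uncountable cofinality below the splitting number $\mathfrak s$, or below its countable version $\mathfrak s_{\aleph_0}\ge\mathfrak s$; see [GS], [BR] and [KW, 6.5].

### New results

For a preorder $\mathbb P$, let $\mathfrak h(\mathbb P)$ be the least number of dense open sets whose intersection is not dense. We use three instances:

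* $\mathfrak h$, for $([\omega]^\omega,\subseteq^*)$;
* $\mathfrak h_\omega$, for the full countable power $([\omega]^\omega,\subseteq^*)^\omega$;
* $\mathfrak h_{\mathbb Q}$, for the dense subsets of $\mathbb Q$, where $E\le D$ means that $E\setminus D$ is nowhere dense.

These preorders are separative. We use the standard inequalities $\mathfrak t\le\mathfrak h_\omega\le\mathfrak h\le\min(\mathfrak b,\mathfrak s)$ and $\operatorname{add}(\mathcal M)\le\mathfrak b$. We also use $\mathfrak t\le\mathfrak h_{\mathbb Q}\le\operatorname{add}(\mathcal M)$, from [BHH, Br]. See [Bl] for background.

A cardinal $\kappa$ is a *calibre* of ${}^\omega\omega$ if for every sequence $\langle f_\xi:\xi<\kappa\rangle$ in ${}^\omega\omega$, some single function bounds $f_\xi$ pointwise for $\kappa$ many $\xi$. If $\operatorname{cf}\kappa>\omega$, eventual bounding gives the same notion. Such a $\kappa$ is therefore a calibre if $\kappa<\mathfrak b$ or $\operatorname{cf}\kappa>\mathfrak d$, and is not one if $\operatorname{cf}\kappa=\mathfrak b$.

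**Theorem A.** *Let $\kappa$ be a cardinal of uncountable cofinality, let $1\le\alpha<\kappa$, and let $\varphi$ be a countably infinite indivisible order type.*

1. *If $\varphi$ is $\omega$ or $\omega^*$ and $\alpha<\mathfrak h$, then $\mathsf J(\kappa,\alpha,\varphi)$ holds.*
2. *If $\varphi$ is non-scattered and $\alpha<\mathfrak h_{\mathbb Q}$, then $\mathsf J(\kappa,\alpha,\varphi)$ holds.*
3. *If $\varphi$ is any other type and $\alpha<\mathfrak h_\omega$, then $\mathsf J(\kappa,\alpha,\varphi)$ holds if and only if $\kappa$ is a calibre of ${}^\omega\omega$.*

The excluded $\kappa$ and $\varphi$ are easy. The relation holds for $\varphi=0,1$. It fails for divisible $\varphi$, by a colouring that depends only on the second coordinate. It also fails if $\operatorname{cf}\kappa=\omega$ and $\varphi=\{x_m:m<\omega\}$ is infinite: partition $\kappa$ into sets $K_n$ of smaller size, and give colour $1$ to $(\xi,x_m)$ when $\xi\in K_n$ and $m\le n$.

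Thus Theorem A gives a complete classification for all infinite $\kappa$, all countable $\varphi$ and $1\le\alpha<\min(\mathfrak t,\kappa)$. Taking $\kappa=\omega_1$ answers Question D of [KW], which asks whether the statement in the next corollary is consistent.

**Corollary.** *$\mathsf J(\omega_1,\alpha,\varphi)$ holds for all countable $\alpha$ and all countable indivisible $\varphi$ if and only if $\mathfrak b>\omega_1$.*

Parts 1 and 2 remove the restriction $\alpha<\operatorname{cf}\kappa$. They improve the earlier theorems even at $\kappa=\mathfrak b$, since $\mathfrak t<\mathfrak h$ holds in the Mathias model [Bl], and $\mathfrak h<\mathfrak h_{\mathbb Q}$ is consistent [Br]. For example, in the Mathias model $\mathsf J(\omega_2,\alpha,\omega)$ holds for all $\alpha<\omega_2$, whereas the results above cover only countable $\alpha$.

**Theorem B.** *Each of the following is consistent relative to ZFC.*

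1. *$\mathfrak b=\mathfrak s=\mathfrak c=\aleph_2$ and $\mathsf J(\omega_2,\omega_1,\omega)$ fails.*
2. *$\mathfrak h=\mathfrak c=\aleph_2$ and $\mathsf J(\omega_2,\omega_1,\eta)$ fails.*

Question E of [KW] asks whether $\mathsf J(\kappa,\alpha,\omega)$ holds for all uncountable $\kappa\le\mathfrak c$ and $\alpha<\min(\mathfrak s_{\aleph_0},\operatorname{cf}\kappa)$. By Theorem B(1), this is not provable even for regular $\kappa$. In the model of B(2), the relation $\mathsf J(\omega_2,\omega_1,\omega)$ holds by Theorem A. So $\omega$ and $\eta$ can behave differently at $\alpha=\mathfrak t$.

Finally, we answer Questions C and B of [KW] positively. In Question B the types must be taken infinite, to exclude trivial counterexamples.

**Theorem C.** *Let $\varphi,\psi$ be countably infinite indivisible types, let $\alpha<\omega_1$, and let $1\le k,n<\omega$. Then*
$$\binom{\omega_1}{\varphi}\to\binom{\alpha}{\varphi}_k\qquad\text{and}\qquad\binom{\varphi}{\psi}\to\begin{pmatrix}\varphi&n\\ \psi&n\end{pmatrix}.$$

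The first relation was known for ordinals $\varphi$ [BH]. The second was proved in [KW, §5] for ordinals below $\omega^\omega$ and for the pairs $(\eta,\eta)$, $(\eta,\omega)$, $(\omega^\omega,\omega^\omega)$ and $(\omega^\omega,\omega)$.

## 2. Indivisible scattered orders as trees

We use two classical theorems. By Hausdorff's theorem, the countable scattered orders are generated from $0$ and $1$ by $\omega$-sums and $\omega^*$-sums. By Laver's theorem [L1], they are well-quasi-ordered by $\le$. Recall that in a well-quasi-order, descending sequences of downward closed sets stabilise, and every subset is a finite union of upward directed sets.

The *hereditarily increasing* (HI) orders form the least class that contains the one-point order and contains
$$H_0+H_1+\cdots\qquad\text{and}\qquad\cdots+H_1+H_0$$
whenever $H_0\le H_1\le\cdots$ belong to it. The structure result of this section goes back to Laver [L2]; we prove the form we need.

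Let $\mathcal F(H)$ be the class of orders that embed in a finite sum of copies of $H$. By using consecutive finite blocks of summands, we have:
$$\text{if }H_0\le H_1\le\cdots\text{ and each }N_m\in\bigcup_n\mathcal F(H_n),\text{ then }\sum_{m<\omega}N_m\le\sum_{n<\omega}H_n.\tag{1}$$

**Lemma 1.** *If $H$ is HI and an order $M$ is a union of finitely many subsets, each embeddable in $H$, then $M\in\mathcal F(H)$.*

*Proof.* We use induction on the construction of $H$. The one-point case is clear. By symmetry, let $H=\sum_{n<\omega}H_n$.

Write $M=\bigcup_{i<k}M_i$, where $M_i=\sum_nM_{i,n}$ and $M_{i,n}\le H_n$. Let $C_i$ be the initial segment of $M$ generated by $M_i$. The $C_i$ cut $M$ into finitely many nonempty convex sets $K$, each contained in or disjoint from each $C_i$. It suffices to show that $K\le H$.

Fix $x\in K$. If $M_i$ meets $K$, then $x\in C_i$, so the points of $M_i$ that are $\le x$ lie in finitely many $M_{i,n}$. Hence $\{y\in K:y\le x\}$ is a finite union of sets embeddable in a single $H_n$. By induction it belongs to $\mathcal F(H_n)$. Being countable, $K$ is an $\omega$-sum of possibly empty sets, each with an upper bound in $K$. Now apply (1). ∎

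**Lemma 2.** *Every countable scattered order $L$ is a finite union of subsets $P$, for each of which there is an HI order $H_P$ with $P\le H_P\le L$. In particular, if $L$ is nonempty and indivisible, it is equimorphic to an HI order.*

*Proof.* By Hausdorff's theorem and symmetry, we may suppose that $L=\sum_{n<\omega}L_n$ and that each $L_n$ has been divided into such pieces. Let $Q$ be the countable set of all the associated orders $H_P$. Let $D_m$ be the downward closure in $Q$ of
$$\{H_P:P\text{ is a piece of some }L_n\text{ with }n\ge m\}.$$
The sets $D_m$ have a constant value $D$ for $m\ge m_0$. Every member of $D$ embeds in infinitely many $L_n$.

Write $D$ as a finite union of nonempty directed sets $D^j$. Choose a cofinal sequence $K^j_0\le K^j_1\le\cdots$ in $D^j$. Then $K^j=\sum_iK^j_i$ is HI and embeds in $L$.

Assign each piece $P$ of each $L_n$, $n\ge m_0$, to some $j$ with $H_P\in D^j$. Let $M^j$ be the union of the pieces assigned to $j$. By Lemma 1, each $M^j\cap L_n$ belongs to some $\mathcal F(K^j_i)$. So $M^j\le K^j$ by (1). The sets $M^j$, together with the pieces of the $L_n$ for $n<m_0$, are as required. ∎

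The construction of an HI order $H$ gives a well-founded tree $T\subseteq{}^{<\omega}\omega$. For one point, take $\{\emptyset\}$. For a sum of orders $H_n$, place the tree of $H_n$ above the node $\langle n\rangle$. We identify $H$ with the set of leaves, and write $T^\circ=T\setminus H$. For $t\in T^\circ$, all the nodes $t^\frown k$ lie in $T$.

A *subtree* is a nonempty subset $S\subseteq T$ closed under initial segments. Put $S(t)=\{k:t^\frown k\in S\}$. Call $S$ *full* if $S(t)$ is infinite for all $t\in S\cap T^\circ$. Since the summands increase, induction on $H$ gives:
$$\text{if }S\text{ is full, then }H\le S\cap H.\tag{2}$$

## 3. From almost containment to containment

Fix an ordinal $\alpha\ge1$ and put $\lambda=\max(|\alpha|,\aleph_0)$. Let $Y$ be either $\mathbb Q$ or the tree $T$ of an infinite HI order. Enumerate $Y$, and let $Y_n$ consist of its first $n$ elements.

Let $(S_\xi)_{\xi\in Z}$ be a family of subsets of $Y$ indexed by ordinals. An *$\alpha$-array* for it consists of indices $\xi_*\in Z$ and $\xi(\gamma,n)\in Z$, for $\gamma<\alpha$ and $n<\omega$, such that

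* $\xi(\gamma,n)<\xi(\gamma',m)$ whenever $\gamma<\gamma'$;
* $S_{\xi(\gamma,n)}\cap Y_n=S_{\xi_*}\cap Y_n$.

Arrays play the role of the chain of elementary submodels in Jones's proof.

**Lemma 3.** *If $|Z|>\lambda$, there is an $\alpha$-array.*

*Proof.* We may assume that $Z$ has order type $\lambda^+$. There are countably many sets $\{\xi\in Z:S_\xi\cap Y_n=a\}$, with $n<\omega$ and $a\subseteq Y_n$. Choose $\xi_*$ outside all those that are bounded in $Z$. For each $n$, unboundedly many $S_\xi$ then agree with $S_{\xi_*}$ on $Y_n$. Choose the $\xi(\gamma,n)$ by recursion on $\gamma$, using the regularity of $\lambda^+$. ∎

**Lemma 4.** *Let $\mathbb P$ be a separative preorder with $\lambda<\mathfrak h(\mathbb P)$. For $p\in\mathbb P$ and $\xi<\kappa$, let $\mathcal S(p,\xi)\subseteq\mathcal P(Y)$, with $\mathcal S(p,\xi)\subseteq\mathcal S(q,\xi)$ whenever $q\le p$. Suppose that for every $p$,*
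$$|\{\xi<\kappa:\exists q\le p\ \ \mathcal S(q,\xi)\ne\emptyset\}|>\lambda.$$
*Then there are a single $p\in\mathbb P$, a set $W\subseteq\kappa$ of size at most $\lambda$, and sets $S_\xi\in\mathcal S(p,\xi)$ for $\xi\in W$, such that $(S_\xi)_{\xi\in W}$ has an $\alpha$-array.*

*Proof.* Forcing with $\mathbb P$ adds no $\lambda$-sequences of ground-model elements. For a generic filter $G$, put
$$Z=\{\xi:\exists p\in G\ \ \mathcal S(p,\xi)\neq\emptyset\}.$$
If $|Z|\le\lambda$ in $V[G]$, then some $p$ forces $Z$ to equal a ground-model set $Z_0$ of size at most $\lambda$. But by hypothesis some $q\le p$ forces an ordinal outside $Z_0$ into $Z$. So $|Z|>\lambda$ in $V[G]$.

In $V[G]$, choose $p_\xi\in G$ and $S_\xi\in\mathcal S(p_\xi,\xi)$ for $\xi\in Z$, and apply Lemma 3. Let $W$ be the set of indices in the array. Both the array and $\langle(p_\xi,S_\xi):\xi\in W\rangle$ belong to $V$. Some $p$ forces that all the $p_\xi$, $\xi\in W$, lie in the generic filter. By separativity, $p\le p_\xi$ for all $\xi\in W$. ∎

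In the next lemma, *large* means "full subtree" if $Y=T$, and "dense subset" if $Y=\mathbb Q$.

**Lemma 5.** *Suppose that $\lambda<\mathfrak b$, that $(S_\xi)_{\xi\in W}$ has an $\alpha$-array, and that $R_0\subseteq S_{\xi_*}$ is large. Suppose that for each $\xi\in W$ there is a finite $E_\xi\subseteq R_0\setminus S_\xi$ such that every large subset of $R_0$ disjoint from $E_\xi$ is contained in $S_\xi$. Then there are a large $R$ and a set $X\subseteq W$ of order type $\alpha$ with $R\subseteq\bigcap_{\xi\in X}S_\xi$.*

*Proof.* By the definition of an array, $E_{\xi(\gamma,n)}\cap Y_n=\emptyset$. Since $\lambda<\mathfrak b$, there is $f:\omega\to\omega$ such that, for each $\gamma$, we have $E_{\xi(\gamma,n)}\subseteq Y_{f(n)}$ for all but finitely many $n$.

We build a large $R\subseteq R_0$ one point at a time. For $\mathbb Q$, each task is to add a point in a given rational interval. For $T$, we start with the root, and each task is to add a new immediate successor to an already chosen node of $T^\circ$; every such node is treated infinitely often. Each task can be met by infinitely many points of $R_0$.

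Before each step, choose $n$, larger than all earlier choices, such that $Y_n$ contains all points chosen so far. Require all later points to lie outside $Y_{f(n)}$. At any step only finitely many points are excluded, so the construction succeeds. It gives $R\cap Y_{f(n)}\subseteq Y_n$ for infinitely many $n$.

Thus for each $\gamma$ there is $n_\gamma$ with $R\cap E_{\xi(\gamma,n_\gamma)}=\emptyset$. Take $X=\{\xi(\gamma,n_\gamma):\gamma<\alpha\}$. ∎

Let $\mathbb P_T$ be the set of functions $p:T^\circ\to[\omega]^\omega$, ordered coordinatewise by $\subseteq^*$. A subtree $S$ is a *$p$-tree* if $p(t)\subseteq^*S(t)$ for all $t\in S\cap T^\circ$. It is then a $q$-tree for every $q\le p$.

A *modulus* for a $p$-tree $S$ is a function $h:T^\circ\to\omega$ with $p(t)\setminus h(t)\subseteq S(t)$ for all $t\in S\cap T^\circ$. For $g:T^\circ\to\omega$, define the full subtree
$$T[p,g]=\{t\in T:\ t(i)\in p(t{\restriction}i)\setminus g(t{\restriction}i)\text{ for all }i<|t|\}.$$

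**Lemma 6.** *Suppose that $|W|\le\lambda<\mathfrak b$ and that $(S_\xi)_{\xi\in W}$ is a family of $p$-trees with an $\alpha$-array. Then some full subtree is contained in $S_\xi$ for a set of indices $\xi$ of order type $\alpha$.*

*Proof.* Choose moduli $h_\xi$. Choose $g$ such that, for each $\xi$, we have $h_\xi(t)\le g(t)$ for all but finitely many $t$. The subtree $R_0=T[p,g]\cap S_{\xi_*}$ is full.

Let $E_\xi$ be the set of minimal nodes of $R_0\setminus S_\xi$. Each has the form $t^\frown k$ with $g(t)\le k<h_\xi(t)$, so $E_\xi$ is finite. A subtree of $R_0$ that misses $E_\xi$ is contained in $S_\xi$. Apply Lemma 5. ∎

## 4. Proof of Theorem A

Note that $\lambda<\kappa$. In each part, $\lambda$ is below the relevant distributivity number, and hence below $\mathfrak b$. Given a colouring $c$, write $A_\xi=\{x:c(\xi,x)=1\}$.

### Part 1 and sufficiency in part 3

By Lemma 2, we may assume that $\varphi$ is the type of an HI order $H$ with tree $T$. In part 1, $T^\circ=\{\emptyset\}$ and $\mathfrak h(\mathbb P_T)=\mathfrak h$. In part 3, $T^\circ$ is countably infinite and $\mathfrak h(\mathbb P_T)=\mathfrak h_\omega$.

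For all $p\in\mathbb P_T$ and $\xi<\kappa$, at least one of the following holds:

(i) there is a $p$-tree disjoint from $A_\xi$;

(ii) for some $q\le p$, there is a $q$-tree $S$ with $S\cap H\subseteq A_\xi$.

To see this, mark nodes by well-founded recursion. Mark a leaf if it lies in $A_\xi$. Mark $t\in T^\circ$ if $\{k\in p(t):t^\frown k\text{ is marked}\}$ is infinite, and in that case let $q(t)$ be this set. For unmarked $t\in T^\circ$, let $q(t)=p(t)$. If the root is marked, the nodes all of whose initial segments are marked witness (ii). Otherwise, the nodes all of whose initial segments are unmarked witness (i).

Suppose first that for some $p$, (i) holds for $\kappa$ many $\xi$. Choose witnessing trees and moduli. A single $g$ bounds these moduli pointwise for $\kappa$ many $\xi$. In part 1 this follows from $\operatorname{cf}\kappa>\omega$, and in part 3 from the calibre assumption. Then $T[p,g]$ is disjoint from $A_\xi$ for $\kappa$ many $\xi$. By (2), we have the required product of colour $0$.

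Otherwise, for every $p$, (ii) holds for $\kappa$ many $\xi$. Let $\mathcal S(p,\xi)$ be the set of $p$-trees $S$ with $S\cap H\subseteq A_\xi$. Lemma 4, Lemma 6 and (2) give the required product of colour $1$.

### Necessity in part 3

We adapt the colouring of [KW, 6.17]. By Lemma 2 and symmetry, let $\varphi$ be the type of $H=\sum_{n<\omega}H_n$, with nonempty $H_0\le H_1\le\cdots$.

Every copy of $H$ in $H$ meets infinitely many $H_n$. Otherwise indivisibility gives $H\le H_n$ for some $n$. Then $H+1+H\le H$, and iterating this embedding gives $\eta\le H$, a contradiction.

Let $\langle f_\xi:\xi<\kappa\rangle$ witness that $\kappa$ is not a calibre. We may assume that each $f_\xi$ is nondecreasing. Fix injections $e_n:H_n\to\omega$. For $x\in H_n$, put $c(\xi,x)=1$ if and only if $e_n(x)\le f_\xi(n)$.

Each $A_\xi$ has order type at most $\omega$, so it contains no copy of $H$. Suppose that $c$ is $0$ on $X\times B$, where $B$ is a copy of $H$. Given $m$, choose $n\ge m$ and $x\in B\cap H_n$. Then $f_\xi(m)\le f_\xi(n)<e_n(x)$ for all $\xi\in X$. So $\{f_\xi:\xi\in X\}$ is pointwise bounded, and $|X|<\kappa$. Thus even $\mathsf J(\kappa,1,\varphi)$ fails.

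### Part 2

We may take the order to be $\mathbb Q$. Let $\langle O_i:i<\omega\rangle$ list the nonempty open real intervals with rational endpoints. Assume that there is no product of colour $0$ of the required types.

Let $D\subseteq\mathbb Q$ be dense. For each $i$, fewer than $\kappa$ many $\xi$ satisfy $A_\xi\cap D\cap O_i=\emptyset$. Since $\operatorname{cf}\kappa>\omega$, the set $D\cap A_\xi$ is dense for $\kappa$ many $\xi$.

We can therefore apply Lemma 4 to the preorder of dense sets, with $\mathcal S(D,\xi)=\{A_\xi\}$ if $D\setminus A_\xi$ is nowhere dense, and $\mathcal S(D,\xi)=\emptyset$ otherwise. We obtain a dense $D$ and a family $(A_\xi)_{\xi\in W}$ with an $\alpha$-array, such that $|W|\le\lambda$ and each $N_\xi=D\setminus A_\xi$, $\xi\in W$, is nowhere dense.

Since $\lambda<\operatorname{add}(\mathcal M)$, there is a real $x_i\in O_i$ outside the closures of all the $N_\xi$. Choose a sequence $(d_{i,k})_{k<\omega}$ in $D\cap A_{\xi_*}\cap O_i$ converging to $x_i$. For each $\xi\in W$ there is $h_\xi\in{}^\omega\omega$ such that $d_{i,k}\notin N_\xi$ whenever $k\ge h_\xi(i)$. Let $g$ eventually dominate all the $h_\xi$, and put
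$$R_0=\{d_{i,g(i)}:i<\omega\}.$$
Then $R_0$ is dense, $R_0\subseteq A_{\xi_*}$, and each $E_\xi=R_0\setminus A_\xi$ is finite. Lemma 5 gives a product of colour $1$ of types $\alpha$ and $\eta$. ∎

## 5. Proof of Theorem B

Both models come from one construction. The rank argument in Lemma 7 is in the style of Baumgartner–Dordal [BD] and Brendle–Hrušák [BrH]. Raising a distributivity number by a finite support iteration of Laver forcings guided by $\diamondsuit$ is a technique of Brendle; compare [Br].

All ideals are proper ideals on $\omega$ containing the ideal $\mathrm{Fin}$ of finite sets. Identify $\omega$ with $\mathbb Q$ by a fixed bijection, and let $\mathrm{Scat}$ be the ideal of scattered sets.

For an ideal $I$, the Laver forcing $\mathbb L(I)$ consists of the trees $K\subseteq{}^{<\omega}\omega$ with a stem $s$ such that $\{k:t^\frown k\notin K\}\in I$ for all $t\in K$ extending $s$. It is ordered by inclusion. The conditions with a given stem are closed under finite intersections, so $\mathbb L(I)$ is $\sigma$-centred. The generic real is dominating, and its range $A$ has the following properties.

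* **(L1)** $A$ is infinite, has finite intersection with every member of $I$, and meets every ground-model set outside $I$.
* **(L2)** If an infinite $X\subseteq\omega$ and finite-to-one maps $f_1,\dots,f_r:X\to\omega$ lie in the ground model, then $f_1(k),\dots,f_r(k)\notin A$ for infinitely many $k\in X$.

These are density arguments. For (L2), take an arbitrarily large $k$ such that no $f_j(k)$ occurs in the stem, and forbid these finitely many values above the stem.

### Good ideals

Fix a sequence $\mathcal A=\langle A_\xi:\xi<\delta\rangle$ of subsets of $\omega$. For finite $F\subseteq\delta$, put $A_F=\bigcup_{\xi\in F}A_\xi$. A tuple *avoids* $A_F$ if none of its entries lies in $A_F$.

Call $I$ *good* for $\mathcal A$ if the following holds. Whenever $X\notin I$ and $f_1,\dots,f_r:X\to\omega$ have all their fibres in $I$, there is a countable *exceptional set* $E\subseteq\delta$ such that
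$$\{k\in X:(f_1(k),\dots,f_r(k))\text{ avoids }A_F\}\notin I\qquad\text{for all finite }F\subseteq\delta\setminus E.$$

Goodness of $\mathrm{Fin}$ is equivalent to the following statement.

> $(*)$ For every $r$ and every sequence of tuples $x_n\in(\omega\setminus n)^r$, there is a countable $E\subseteq\delta$ such that, for each finite $F\subseteq\delta\setminus E$, some $x_n$ avoids $A_F$.

Indeed, the coordinates of $n\mapsto x_n$ are finite-to-one, so goodness implies $(*)$. Conversely, choose increasing $k_n\in X$ with all $f_j(k_n)\ge n$, and apply $(*)$ to every tail of the resulting sequence of tuples.

Applying the definition to the identity map gives:
$$\text{if Fin is good, each infinite }B\text{ satisfies }B\subseteq^*A_\xi\text{ for only countably many }\xi.\tag{3}$$

**Lemma 7.** *If $\mathrm{Fin}$ and $I$ are good for $\mathcal A$, then $\mathbb L(I)$ forces that $\mathrm{Fin}$ is good for $\mathcal A$.*

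*Proof.* We verify $(*)$. Fix $r$ and names $\dot x_n$ forced to lie in $(\omega\setminus n)^r$. Let the sets $\Phi_n(s)\subseteq(\omega\cup\{\infty\})^r$, for $s\in{}^{<\omega}\omega$, form the least system closed under two rules.

1. If some condition with stem $s$ forces $\dot x_n=v$, then $v\in\Phi_n(s)$.
2. Suppose that $X\notin I$ and $v_k\in\Phi_n(s^\frown k)$ for $k\in X$. Suppose that for each coordinate $j$, either $v_k(j)=v(j)$ for all $k\in X$, or $v(j)=\infty$ and $k\mapsto v_k(j)$ maps $X$ into $\omega$ with all fibres in $I$. Then $v\in\Phi_n(s)$.

Generating this system in ordinal stages assigns a rank to each true statement "$v\in\Phi_n(s)$". By induction on rank, the finite entries of such a $v$ are at least $n$.

*Each $\Phi_n(s)$ is nonempty.* Suppose first that $X=\{k:\Phi_n(s^\frown k)\ne\emptyset\}\notin I$, and choose $v_k\in\Phi_n(s^\frown k)$ for $k\in X$. Treat the coordinates $j$ in turn. If some fibre of $k\mapsto v_k(j)$ on the current $X$ is outside $I$, shrink $X$ to that fibre. Otherwise remove the fibre of $\infty$ from $X$. After this, rule 2 applies, so $\Phi_n(s)\ne\emptyset$.

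Consequently, if $\Phi_n(s)=\emptyset$, there is a condition with stem $s$ all of whose nodes $t\supseteq s$ have $\Phi_n(t)=\emptyset$. An extension deciding $\dot x_n$ then contradicts rule 1.

*The exceptional set.* For each statement "$v\in\Phi_n(s)$" not given by rule 1, fix a witness to rule 2 using statements of smaller rank. Take an exceptional set for the coordinate maps of the second kind in this witness, using goodness of $I$.

Also, for each $s$, choose $w_{s,n}\in\Phi_n(s)$ for all $n$. Apply $(*)$ to the sequence $(w_{s,n})_n$, with each $\infty$ in $w_{s,n}$ replaced by $n$, to obtain another countable set. Let $E$ be the union of all these countably many countable sets. Fix a finite $F\subseteq\delta\setminus E$.

*If $v\in\Phi_n(s)$ avoids $A_F$, then every condition $K$ with stem $s$ has an extension forcing that $\dot x_n$ avoids $A_F$.* We prove this by induction on rank. For rule 1, intersect $K$ with the witnessing condition. For rule 2, the set of $k\in X$ such that $v_k$ avoids $A_F$ is outside $I$. Choose such a $k$ with $s^\frown k\in K$, and apply the induction hypothesis to the restriction of $K$ with stem $s^\frown k$.

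For every $s$, some $w_{s,n}$ avoids $A_F$. So the conditions forcing that some $\dot x_n$ avoids $A_F$ are dense. ∎

Call an infinite set *thin* if it has finite intersection with $A_\xi$ for all but countably many $\xi<\delta$.

**Lemma 8.** *Suppose that $\mathrm{Fin}$ is good for $\mathcal A$.*

(a) *$\mathrm{Scat}$ is good.*

(b) *If CH holds and $\delta<\omega_2$, some maximal ideal is good.*

(c) *If CH holds and the thin sets are dense in $([\omega]^\omega,\subseteq^*)$, then for any $\aleph_1$ dense subsets of $[\omega]^\omega$ there is a good maximal ideal whose dual ultrafilter meets them all.*

*Proof.* (a) Let $X$ be non-scattered, and let $f_1,\dots,f_r$ have scattered fibres. Take $X'\subseteq X$ of type $\eta$. In each of the countably many intervals $(a,b)$ of $X'$, choose an infinite set on which all the $f_j$ are finite-to-one. This is possible because finitely many fibres cannot cover such an interval. Let $E$ be the union of exceptional sets for these restrictions. For finite $F$ disjoint from $E$, the set of $k$ whose tuple avoids $A_F$ meets every such interval, and so is non-scattered.

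For (b) and (c), note that the dual of a nonprincipal ultrafilter $U$ is good provided that:
$$\text{if }f\in{}^\omega\omega\text{ has no fibre in }U,\text{ then }f^{-1}[\omega\setminus A_\xi]\in U\text{ for all but countably many }\xi.\tag{4}$$

(b) Take a continuous increasing chain $\langle M_i:i<\omega_1\rangle$ of countable elementary submodels of a large $H(\theta)$, with $\mathcal A\in M_0$ and ${}^\omega\omega\cup\delta\subseteq\bigcup_iM_i$. We build increasing nonprincipal ultrafilters $U_i$ of the algebras $\mathcal P(\omega)\cap M_i$. Choose $U_0$ arbitrarily, and take unions at limits. Let $U_{i+1}$ contain $U_i$ and all the sets
$$f^{-1}[\omega\setminus A_\xi],\qquad f\in{}^\omega\omega\cap M_i\text{ with no fibre in }U_i,\quad\xi\in\delta\cap(M_{i+1}\setminus M_i).$$

We check that finite intersections of these sets are infinite. Let $X\in U_i$, and let $f_1,\dots,f_r$ be such functions. In $M_i$ we can choose increasing $k_n\in X$ with all $f_j(k_n)\ge n$. The $f_j$ are finite-to-one on $\{k_n:n<\omega\}$. By elementarity these restrictions have an exceptional set in $M_i$, and being countable it is a subset of $M_i$. So for every finite $F\subseteq\delta\setminus M_i$, infinitely many $k\in X$ have all $f_j(k)\notin A_F$, as required.

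The ultrafilter $U=\bigcup_iU_i$ satisfies (4), since for $f\in M_i$ all exceptions lie in $M_i$.

(c) For each $f\in{}^\omega\omega$, the infinite sets $X$ such that $f$ is constant on $X$ or $f[X]$ is thin form a dense set. Using CH, build a $\subseteq^*$-decreasing $\omega_1$-sequence meeting all these dense sets and all the given ones. It generates an ultrafilter $U$, as one sees by considering characteristic functions.

If $f$ has no fibre in $U$, then $f[X]$ is thin for some $X\in U$. For all but countably many $\xi$, the set $X\cap f^{-1}[A_\xi]$ is then covered by finitely many fibres. This gives (4). ∎

### The iteration

Start with a model of GCH and $\diamondsuit(\Sigma)$, where $\Sigma=\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\}$. Let $\mathcal K$ be $\mathrm{Fin}$ for part 1 and $\mathrm{Scat}$ for part 2, reinterpreted in each model. Membership in $\mathcal K$ is absolute.

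We define a finite support iteration $\langle\mathbb P_\delta:\delta\le\omega_2\rangle$ with intermediate models $V_\delta$. We maintain:
$$\text{in }V_\delta,\ \mathrm{Fin}\text{ is good for }\mathcal A_\delta=\langle A_\xi:\xi<\delta\rangle.\tag{5}$$
Stage $\delta$ has two steps.

* Choose in $V_\delta$ a maximal ideal $I_\delta$ that is good for $\mathcal A_\delta$. Force with $\mathbb L(I_\delta)$, and let $B_\delta$ be the range of the generic real.
* Force with $\mathbb L(\mathcal K)$, and let $A_\delta$ be the range of the generic real.

The iteration is ccc. With the usual coding, $\mathbb P_\delta\in H(\omega_2)$ and $V_\delta\models\mathrm{CH}$ for $\delta<\omega_2$. So, given (5), the ideal $I_\delta$ exists by Lemma 8(b). We prove (5) by induction. It is trivial at $0$.

*Successor stages.* By Lemmas 7 and 8(a), both steps preserve goodness of $\mathrm{Fin}$ for $\mathcal A_\delta$. To pass to $\mathcal A_{\delta+1}$, add $\delta$ to every exceptional set.

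*Limits of uncountable cofinality.* Any $X,f_1,\dots,f_r$ as in the definition lie in some $V_\beta$ with $\beta<\delta$. Take an exceptional set $E\subseteq\beta$ there. For finite $F\subseteq\delta\setminus E$, the set of $k\in X$ whose tuple avoids $A_{F\cap\beta}$ is infinite and lies in $V_\beta$. Now apply (L2) to the elements of $F\setminus\beta$ in increasing order.

*Limits of countable cofinality.* Let $\delta_m$ increase to $\delta$, and let $\dot x_n$ be $\mathbb P_\delta$-names as in $(*)$. In $V_{\delta_m}$, choose for each $n$ a condition $q_{m,n}$ in the quotient forcing that decides $\dot x_n$, say as $x_{m,n}$. By induction and the ccc, some countable ground-model set $E_m$ is forced to witness $(*)$ for $(x_{m,n})_n$ and $\mathcal A_{\delta_m}$. Put $E=\bigcup_mE_m$.

Given $p\in\mathbb P_\delta$ and a finite $F\subseteq\delta\setminus E$, choose $m$ with $p\in\mathbb P_{\delta_m}$ and $F\subseteq\delta_m$. In a $\mathbb P_{\delta_m}$-extension by a generic containing $p$, some $x_{m,n}$ avoids $A_F$. There $q_{m,n}$ forces that $\dot x_n$ avoids $A_F$. So some extension of $p$ in $\mathbb P_\delta$ forces this too. This proves (5).

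In the final model $\mathfrak b=\mathfrak s=\mathfrak c=\aleph_2$. Indeed, dominating reals are added cofinally often, and by (L1) no set in $V_\delta$ splits $B_\delta$.

Define $c(\xi,k)=1$ if and only if $k\in A_\xi$. By (3) and (5), no product of an uncountable set and an infinite set has colour $1$. Every set outside $\mathcal K$ lies in some $V_\beta$ with $\beta<\omega_2$, and by (L1) it meets $A_\xi$ for all $\xi\ge\beta$. So no product of a set of size $\aleph_2$ and a set outside $\mathcal K$ has colour $0$.

This proves part 1, and the failure of $\mathsf J(\omega_2,\omega_1,\eta)$ in part 2, for any choice of good maximal ideals $I_\delta$.

### Arranging $\mathfrak h=\aleph_2$ when $\mathcal K=\mathrm{Scat}$

*For $\delta\in\Sigma$, the sets thin for $\mathcal A_\delta$ are dense in $V_\delta$.* Every infinite set has an infinite scattered subset $C$. Choose $\beta<\delta$ and a bijection $e:\omega\to C$ in $V_\beta$, and put $C'=e[B_\beta]$. For $\beta\le\xi<\delta$, the set $C\cap A_\xi$ is finite by (L1). For $\xi<\beta$, the set $C'$ is almost contained in or almost disjoint from $A_\xi$, since $I_\beta$ is maximal. By (3), the first alternative occurs only countably often. So $C'$ is thin.

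Lemma 8(c) is therefore available at every $\delta\in\Sigma$. In the ground model, fix a bijection $\pi:\omega_2\to H(\omega_2)$. By $\diamondsuit(\Sigma)$, fix $\langle\Gamma_\delta:\delta\in\Sigma\rangle$ such that every $\Gamma\subseteq H(\omega_2)$ satisfies $\Gamma\cap\pi[\delta]=\Gamma_\delta$ for stationarily many $\delta\in\Sigma$.

Let $N_\delta$ be the set of nice $\mathbb P_\delta$-names for subsets of $\omega$. These sets increase with $\delta$, are continuous at limits of uncountable cofinality, and have size at most $\aleph_1$ for $\delta<\omega_2$.

At a stage $\delta\in\Sigma$, suppose that $\Gamma_\delta\subseteq\omega_1\times N_\delta$ and that, for each $i<\omega_1$, the values of the names $\tau$ with $(i,\tau)\in\Gamma_\delta$ form a dense subset of $[\omega]^\omega$ in $V_\delta$. Then choose $I_\delta$ by Lemma 8(c), so that its dual ultrafilter meets all these dense sets. In all other cases use Lemma 8(b).

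Let $\dot D_i$, for $i<\omega_1$, be $\mathbb P_{\omega_2}$-names forced to be dense open subsets of $([\omega]^\omega,\subseteq^*)$. Put
$$\Gamma=\{(i,\tau)\in\omega_1\times N_{\omega_2}:\ \Vdash\tau\in\dot D_i\}.$$
For each $i$ and each $\sigma\in N_{\omega_2}$, the maximal principle gives a name $\tau(i,\sigma)$ with $(i,\tau(i,\sigma))\in\Gamma$ that is forced to be a subset of $\sigma$ if $\sigma$ is infinite.

There is a club such that, for every $\delta\in\Sigma$ in it, $N_\delta$ is closed under all the maps $\tau(i,\cdot)$ and
$$\pi[\delta]\cap(\omega_1\times N_{\omega_2})=\omega_1\times N_\delta.$$
Choose such a $\delta$ with $\Gamma_\delta=\Gamma\cap\pi[\delta]$. At this stage Lemma 8(c) was used, so the dual of $I_\delta$ meets every $D_i$. By (L1) and openness, $B_\delta\in\bigcap_iD_i$.

Thus any $\aleph_1$ dense open sets have nonempty intersection. By the homogeneity of $[\omega]^\omega$, we conclude that $\mathfrak h=\aleph_2$. ∎

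## 6. Proof of Theorem C

Fix a nonprincipal ultrafilter $U$ on $\omega$. By Lemma 2, we may assume that each order is either $\mathbb Q$ or an HI order with its tree.

### The first relation

For $\mathbb Q$, use induction on $k$: apply Theorem A(2) with the last colour as colour $1$ and all the other colours merged into colour $0$.

Let $H$ be HI with tree $T$, and let $c:\omega_1\times H\to k$. Extend $c$ to $\omega_1\times T$ by recursion, letting $c(\xi,t)$ be the value of $c(\xi,t^\frown m)$ for $U$-most $m$. There are a colour $i$ and an uncountable $Z$ with $c(\xi,\emptyset)=i$ for all $\xi\in Z$.

For $\xi\in Z$, let $S_\xi$ be the set of nodes all of whose initial segments $s$ satisfy $c(\xi,s)=i$. Then $S_\xi(t)\in U$ for all $t\in S_\xi\cap T^\circ$. Lemma 3 gives an $\alpha$-array on a countable set $W\subseteq Z$. Let $B$ be an infinite pseudointersection of the countably many sets $S_\xi(t)$, for $\xi\in W$ and $t\in S_\xi\cap T^\circ$. Apply Lemma 6 with $p$ constantly equal to $B$, and then (2).

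### The second relation

Let the orders be $L$ and $M$. Call $x\in L$ and $y\in M$ *adjacent* if $(x,y)$ has colour $1$, and suppose that there is no $n\times n$ product of colour $1$.

We build copies of $L$ and $M$ in alternating steps, adding at most one point per step. At every moment, each side *forbids* finitely many points of the other side. Every new point will be currently unforbidden and non-adjacent to all points already chosen on the other side. The resulting product then has colour $0$. We describe the procedure for $L$; that for $M$ is symmetric.

*Case $L=\mathbb Q$.* Choose a maximal $F\subseteq M$ whose common neighbourhood in $L$ is non-scattered, where the common neighbourhood of $\emptyset$ is $L$. A maximal one exists because every such set has fewer than $n$ elements. Fix a copy $Q$ of $\mathbb Q$ in this common neighbourhood, and forbid $F$ throughout.

Every $y\notin F$ has a scattered set of neighbours in $Q$. So at each step, every interval $(a,b)$ of $Q$ contains infinitely many admissible points. Treating these intervals in turn produces a dense subset of $Q$.

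*Case $L$ is HI, with tree $T$.* Say that $y\in M$ is *bad* for a leaf if it is adjacent to that leaf. Recursively, say that $y$ is *bad* for $t\in T^\circ$ if it is bad for $t^\frown m$ for $U$-most $m$.

Fewer than $n$ points are bad for any given $t\in T^\circ$. Indeed, $n$ such points would all be bad for infinitely many immediate successors of $t$. By well-foundedness, each of these successors would extend to a leaf adjacent to all $n$ points. This would give an $n\times n$ product of colour $1$.

We grow a finite subtree, starting from the root. At each moment we forbid the finitely many points of $M$ that are bad for one of its nodes in $T^\circ$. We maintain that no chosen point of $M$ is bad for any node of the subtree. The steps on the side of $M$ preserve this, since they choose unforbidden points that are non-adjacent to the chosen leaves.

At a step for $L$, we must give some chosen $t\in T^\circ$ a new immediate successor. For $U$-most $m$, no chosen point of $M$ is bad for $t^\frown m$. Choose such a node that is new and is not among the finitely many forbidden points of $L$. Treating every chosen node of $T^\circ$ infinitely often produces a full subtree. By (2), its leaves contain a copy of $L$. ∎

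**Remark.** We do not claim that the three distributivity numbers are the exact thresholds for $\alpha$. In particular, we leave open whether $\mathfrak h_\omega$ can be replaced by $\mathfrak h$ in Theorem A(3).
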